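\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\cR}{\check R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\sld}{\mathfrak{sl}_d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\bf \Large Uniqueness of Ladder Operators for Integrable\\
One-Dimensional Lattice Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalised ladder operator of a regular solution of the Yang-Baxter
equation is shown to give the conserved operators to all orders on rings of
every length. For unitary interacting models it is the only ladder operator of
any finite range, up to operators that do not raise the order. For every
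nondegenerate interaction, its derivative term can be removed precisely when the
Hamiltonian, up to a conserved field, comes from a solution with the difference
property. For the Hubbard model the derivative term cannot be removed.
\end{abstract}

\section{Introduction}
When a regular solution of the Yang-Baxter equation has the difference
property, the conserved operators of the associated chain are generated by
commutators with the lattice boost \cite{tetelman,sogo,thacker}. Links, Zhou,
McKenzie and Gould \cite{links} dealt with the Hubbard model by adding a
derivative in the spectral parameter to the boost. Takizawa and Links \cite{tl}
extended this generalised ladder operator to all regular solutions with vector
parameters. It has since become a tool for classifying $R$ matrices
\cite{deleeuw}. There are also converses in the difference case: conservation of
the first boosted operator implies that of all the others \cite{hokkyo2}, and
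the existence of an $R$ matrix \cite{ssi}.

These results concern one particular ladder operator. They leave open whether
there are others, and whether the derivative term could be traded for a density
of longer range. The $XY$ model has infinitely many ladder operators, or master
symmetries \cite{barouch,araki}. Grabowski and Mathieu \cite{gm} asserted that
the Hubbard model has none without a derivative term, but we know of no proof
covering densities of arbitrary range. Boosts of the higher conserved operators
are natural candidates, and have been studied as generators of long-range
deformations \cite{bbl,pozsgay}.

Here the existence result of \cite{tl} is strengthened to a classification. We
first make the recursion exact on finite rings, by winding densities around the
ring (Theorem 1). Comparing the two possible windings gives an obstruction to
any other ladder operator, whatever its range (Theorem 2). The obstruction is
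then shown to be present for every nondegenerate interaction in every local
dimension (Theorem 3), and for the Hubbard model (Theorem 4). It is absent for
the $XYh$ model. The classification applies to unitary $R$ matrices and to sums
of local densities with coefficients linear in the position. Bilocal operators
are not considered.

\section{Conserved Operators on a Ring of Arbitrary Length}
Let $V=\C^d$ with $d\ge2$. Let $R(u,v)$ be analytic near $u=v$ and satisfy
$$R_{12}(u,w)R_{13}(u,v)R_{23}(w,v)=R_{23}(w,v)R_{13}(u,v)R_{12}(u,w),
\qquad R(v,v)=P,$$
where $P$ is the permutation. The parameters may have several components. Put
$\cR=PR$ and $h\{i\}=\p_{u_i}\cR|_{u=v}$. On a ring with sites $0,\dots,L-1$,
$L\ge2$, and auxiliary space $*$, define
$$\mathcal M=R_{*,L-1}\cdots R_{*0},\qquad T=\tr_*\mathcal M,\qquad
\bar T=\tr_*\mathcal M^{-1}.$$
At fixed $v$ the matrices $T(u,v)$ commute.

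The boost $B\{i\}=\sum_j jh_j\{i\}$ lives on the infinite chain. There $a_j$
denotes the translate by $j$ of a finitely supported operator $a$, and two-site
matrices are placed on sites $0,1$ before translation. A sum $A=\sum_j a_j$ is
called \emph{extensive}. It has range at most $r$ if it has a density $a$ on $r$
consecutive sites. Extensive operators form a Lie algebra. Set
$$G_{m,n}=\cR_{n-1}\cdots\cR_m,\qquad
\Omega_m(x)=\lim_{n\to\infty}G_{m,n}\,x\,G_{m,n}^{-1},$$
\begin{equation}\label{Q}
Q\{i\}=\sum_j\Omega_{j+1}\big((\p_{u_i}\cR_j)\cR_j^{-1}\big).
\end{equation}
These are power series in $u-v$, and the limit stabilises at each order.

The coefficients of (\ref{Q}) eventually have range greater than $L$. (A related
wrapping problem for long-range chains is treated by other means in
\cite{gombor}.) To place them on the ring, we wind a product operator
$x=\bigotimes_jx^{(j)}$ around it,
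$$\pi^+(x)=\bigotimes_{l=0}^{L-1}\big(\cdots x^{(l-L)}x^{(l)}x^{(l+L)}\cdots\big),$$
and extend linearly. The map $\pi^-$ uses the opposite order on each site. Put
$\Pi^\pm A=\sum_{j=0}^{L-1}\pi^\pm(a_j)$. If $A$ has range at most $L$, both
give the usual periodic operator, written $\Pi A$.

\begin{theorem}
For every $L$ the maps $\Pi^\pm$ are Lie algebra homomorphisms, and
\begin{equation}\label{ring}
\p_{u_i}T=(\Pi^+Q\{i\})\,T,\qquad \p_{u_i}\bar T=-\bar T\,(\Pi^-Q\{i\}).
\end{equation}
Up to multiples of the identity,
\begin{equation}\label{boost}
[B\{l\},Q\{i\}]=-\p_{v_l}Q\{i\}.
\end{equation}
\end{theorem}

Expanding (\ref{boost}) in $u-v$ gives the recursion of \cite{tl} on the
infinite chain. By (\ref{ring}), applying $\Pi^+$ to its output gives every
logarithmic derivative of $T$, with no restriction on the order or on $L$.

\begin{proof}
Write $\pi=\pi^+$. On product operators one sees that
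\begin{equation}\label{cyc}
\pi(xy)=\pi(y_Lx),
\end{equation}
and that $\pi(xy)=\pi(x)\pi(y)$ if $x$ lies entirely to the left of $y$. Hence
$$\sum_n\pi([a_{nL},x])=\sum_n\big(\pi(a_{nL}x)-\pi(a_{(n+1)L}x)\big)
=[\pi(a),\pi(x)],$$
and $\Pi^+$ is a homomorphism. So is $\Pi^-$, since
$\pi^-(x)=\pi^+(x^t)^t$.

By (\ref{cyc}), $F=\pi(G_{j,j+L})$ is independent of $j$. Move the permutations
in $\mathcal M$ to the left, regard $*$ as site $-1$, and use
$\tr_*(P_{*j}\,x\ot y)=xy$. This gives $T=\mathcal TF$, where
$\mathcal T=T(v,v)$ is the translation. To any fixed order, and for $n$ large,
\begin{align*}
\pi(\Omega_j(x))F&=\pi(\Omega_j(x)G_{n-L,n})=\pi(G_{j,n}\,x\,G_{j,n-L}^{-1})\\
&=\pi(G_{j+L,n}^{-1}G_{j,n}\,x)=\pi(G_{j,j+L}\,x).
\end{align*}
With $\kappa=\cR^{-1}\p_{u_i}\cR$ we have $Q\{i\}=\sum_j\Omega_j(\kappa_j)$, and so
$$\p_{u_i}F=\sum_{j=0}^{L-1}\pi(G_{j,L}\kappa_jG_{0,j})
=\sum_{j=0}^{L-1}\pi(G_{j,j+L}\kappa_j)=(\Pi^+Q\{i\})F.$$
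This proves the first equation in (\ref{ring}) using only regularity. Applying it
to $(R^{-1})^t$ and transposing gives the second. Since $T(u,v)$ is a commuting
family for every $L$, all coefficients of the $Q\{i\}$ commute.

For (\ref{boost}) we suppress the labels $i,l$. Let
$\alpha=\lim_{m\to-\infty}\Omega_m$, $y_j=\Omega_{j+1}((\p_v\cR_j)\cR_j^{-1})$
and $Y=\sum_jy_j$. Then $\p_u\alpha=\ad Q\circ\alpha$ and
$\p_v\alpha=\ad Y\circ\alpha$, so $\p_uY=\p_vQ+[Q,Y]$. Differentiating the
Yang-Baxter equation in $w$ at $w=v$ gives
$$(\p_v\cR_1)\cR_0+\cR_1\cR_0h_1=h_0\cR_1\cR_0+\cR_1\p_v\cR_0 .$$
Therefore $\alpha(h_j)=h_{j-1}+y_{j-1}-y_j$, and $\alpha(B)=B+H+Y$ with
$H=\sum_jh_j$. The $u$ derivative of this is $[Q,B+H+Y]=\p_uY$, which reduces
to (\ref{boost}).
\end{proof}

\section{Uniqueness of the Ladder Operator}
From now on there is one spectral parameter; a solution with several may be
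restricted to any curve. We work at $v=0$ and discard multiples of the identity
in densities. Write
$$\cR=\exp(uh+\tfrac12u^2h'+\cdots),\qquad Q=\sum_{b\ge1}u^{b-1}Q_b .$$
Then $Q_1=H$, the range of $Q_b$ is at most $b+1$, and (\ref{boost}) reads
$$(\ad B+\p_v)Q_b=bQ_{b+1}.$$
The model is assumed \emph{unitary}: $\cR$ is proportional to a unitary matrix
for small imaginary $u$. Thus $i^{b-1}Q_b$ is Hermitian.

\subsection{The Inversion Relation}
Consider linear maps from $\End V$ to $\End V\ot\End V$. Given $L$ of them,
place the first output of the $j$th map on site $j$, feed its second output to
the next map, and take the trace around the loop. Denote the resulting operator
on the ring by $\langle\cdots\rangle$. If the maps vanish on the identity, the
trace may be taken over $\End V/\C1\cong\sld$. Put
$$\Phi(z)=[h,z\ot1],\quad \Phi'(z)=[h',z\ot1],\quad \Phi''(z)=[h,[h,z\ot1]],$$
and $\Psi=\frac12(\Phi'+\Phi'')$. Define
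$$W_0=\langle\Phi^L\rangle,\qquad
W_1=\sum_{j=0}^{L-1}\langle\Phi^{L-1-j}\Psi\Phi^j\rangle .$$
Replacing $\Psi$ by $\Phi'$ or $\Phi''$ defines $W'$ or $W''$, so that
$W'+W''=2W_1$.

The product $T\bar T$ is the trace of $z\mapsto\mathcal Mz\mathcal M^{-1}$ over
the auxiliary matrices $z$. This map is composed of $L$ copies of
$z\mapsto\cR(z\ot1)\cR^{-1}$. Each copy fixes the identity and equals
$u\Phi+u^2\Psi+\cdots$ on the quotient. Hence
\begin{equation}\label{inv}
T\bar T=1+u^LW_0+u^{L+1}W_1+\cdots .
\end{equation}
We call the model \emph{interacting} if $W_0$ and $W_1$ are linearly independent
for all large $L$.

Let $\Delta_L=\Pi^+-\Pi^-$. It annihilates operators of range at most $L$. If
$C$ has range at most $L$, Theorem 1 gives
\begin{equation}\label{delta}
\Delta_L[X,C]=[\Delta_LX,\Pi C]
\end{equation}
for every extensive $X$, of any range. Differentiating (\ref{inv}) and using
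(\ref{ring}), we find $\Delta_LQ_L=LW_0$. Then $[\Pi H,W_0]=0$ by
(\ref{delta}), and the next order gives $\Delta_LQ_{L+1}=(L+1)W_1$.

\begin{lemma}\label{obs}
Let $C$ be Hermitian, of range at most $L$, and commute with all $Q_b$. If $X$
is extensive and $\Delta_L[X,C]$ is a linear combination of $W_0$ and $W_1$,
then that combination vanishes.
\end{lemma}
\begin{proof}
By (\ref{delta}) it is a commutator with the Hermitian matrix $\Pi C$. It also
commutes with $\Pi C$, because $\Delta_LQ_L$ and $\Delta_LQ_{L+1}$ do. In an
eigenbasis of $\Pi C$ all its blocks therefore vanish.
\end{proof}

\subsection{Boosts of the Higher Conserved Operators}
The most general operator of boost type is
$$M=\sum_j(ja_j+x_j),$$
where $a$ and $x$ have arbitrary finite support. We call $A=\sum_ja_j$ its
\emph{weight} and put $X=\sum_jx_j$. For extensive $C$, the commutator $[M,C]$
is translation invariant exactly when $[A,C]=0$, and it is then extensive.

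Call a density \emph{aligned} if it is supported on sites $j\ge0$ and has zero
partial trace over site $0$. Every extensive operator has such a density.
Changing the density of $A$ only changes $X$. For aligned densities $a,c$ of
$A,C$, let $J(A,C)$ be the extensive operator with density
$\sum_{n>0}n[a_n,c]$. If $[A,C]=0$, then
\begin{equation}\label{J}
[M,C]=J(A,C)+[X,C]+\cdots,
\end{equation}
where the omitted terms have range at most that of $A$ or of $C$.

To see this, write $\sum_n[a,c_n]=w-w_1$, so that $[\sum_jja_j,C]=\sum_jw_j$.
Let $\lambda$ multiply each product of traceless and identity matrices by the
position of its leftmost traceless factor. Then
$\lambda(w-w_1)=\lambda w-(\lambda w)_1-w_1$, so $\sum_jw_j$ has density
$-\lambda\sum_n[a,c_n]$. On $[a,c_n]$ the map $\lambda$ acts as $0$ for $n>0$
and as $n$ for $n<0$. The term $n=0$ is the one omitted in (\ref{J}).

\begin{lemma}\label{key}
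The operator $Z_{kb}=J(Q_k,Q_b)-bQ_{k+b}$ has range at most $k+b$. If $k,b\ge2$
and $L=k+b-1$, then $\Delta_LZ_{kb}=-bW_1$.
\end{lemma}
\begin{proof}
The replacement $\cR\to f(u)(1\ot\gamma(u))\cR(\gamma(u)^{-1}\ot1)$, with
$f(0)=1$ and $\gamma(0)=1$, only rescales $T$ and leaves $T\bar T$ unchanged. So
it preserves $Q_b$, $W_0$ and $W_1$. Taking $f=1+cu^n$ and $\gamma=1+gu^n$
changes $(\p_u\cR)\cR^{-1}$ by $nu^{n-1}(c+1\ot g-g\ot1)$ and higher orders. We
may thus arrange, order by order, that $(\p_u\cR)\cR^{-1}$ has zero partial
trace over its first factor.

The density $q^b$ of $Q_b$ given by (\ref{Q}) is then aligned, and
$$q^b=N^b+E^b+(\mbox{terms on sites }0,\dots,b-2),$$
where $N^b=\ad h_{b-1}\cdots\ad h_1(h_0)$. Here $E^1=0$, and for $b\ge2$ the
operator $E^b$ is a sum of $b-1$ modifications of $N^{b-1}$. In one of them
$h_0$ is replaced by $h_0'$. In each of the others one factor $\ad h_j$ is
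replaced by $\frac12(\ad h_j'+(\ad h_j)^2)$.

In $\sum_nn[q^k_n,q^b]$ only $n\le b$ contributes. The only term that reaches
site $k+b$ is $b[N^k_b,N^b]=bN^{k+b}$, and it cancels in $Z_{kb}$. This proves
the first claim.

Now let $k,b\ge2$. The terms of $Z_{kb}$ that reach site $L$ are
\begin{equation}\label{four}
b[E^k_b,N^b]+(b-1)[N^k_{b-1},E^b]+(b-1)[N^k_{b-1},N^b]-bE^{k+b}.
\end{equation}
For an operator on sites $0,\dots,L$, the map $\pi^+-\pi^-$ replaces the two end
factors by their commutator. In a nested commutator this is the action of the
innermost bond, which closes the loop in $\langle\cdots\rangle$. So $N^L$ with
one $h$ replaced by $h'$ contributes $W'$ to $\Delta_L$, and $N^L$ with one
$\ad h_j$ doubled contributes $W''$.

Operators on disjoint sites commute, so the first two commutators in
(\ref{four}) are sums of such modifications of $N^L$. They contribute
$W'+(k-2)W_1$ and $W'+(b-2)W_1$. Likewise $E^{k+b}$ contributes
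$W'+(k+b-2)W_1$. By the Jacobi identity,
$$[N^k_{b-1},N^b]=\ad h_{L-1}\cdots\ad h_b\,\ad h_{b-1}(N^b)-[h_{b-1},N^L].$$
The first term is $N^L$ with $\ad h_{b-1}$ doubled and contributes $W''$. In the
second, $h_{b-1}$ meets neither end site, so it contributes $-[\Pi H,W_0]=0$.
The total is
$$(b-1)(W'+W'')+\big(b(k-2)+(b-1)(b-2)-b(k+b-2)\big)W_1=-bW_1.\qedhere$$
\end{proof}

\subsection{Classification}
Let $\cC$ be the span of the $Q_b$ and of the one-site extensive operators that
commute with $H$. In an interacting model $Q_b$ has range exactly $b+1$. Indeed,
if the part of $N^b$ of range $b+1$ vanished, the same would hold for all larger
$b$, contradicting $\Delta_LQ_L\neq0$. The \emph{order} of an element of $\cC$
is the largest $b$ for which $Q_b$ occurs in it, or $0$ if there is none. The
model is \emph{complete} if every extensive operator commuting with $H$ lies in
$\cC$.

A \emph{generalised ladder operator} is an operator $\ad M+\p$, with weight in
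$\cC$, that maps each $Q_b$ into $\cC$. Here $\p$ is zero or the derivative
along any family of regular $R$ matrices through the given one. We use only that
$\p Q_b$ has range at most $b+1$. A \emph{master symmetry} is an operator $M$ of
boost type for which $[M,H]$ is extensive and commutes with $H$. This is the
least one can ask of a ladder operator without a derivative term.

\begin{theorem}
Let the model be unitary and interacting.
\begin{itemize}
\item[(a)] Every generalised ladder operator is the sum of a multiple of
$\ad B+\p_v$ and an operator of one-site weight that does not raise the order of
$Q_b$ for large $b$.
\item[(b)] If the model is also complete, every master symmetry has weight
$fH+S$, with $f$ a constant and $S$ a one-site conserved operator.
\end{itemize}
\end{theorem}
\begin{proof}
Let $C\in\cC$ be Hermitian, of large order $b$, and commute with all $Q_m$. Let
$M$ have weight in $\cC$ of order $k$, and suppose that $[M,C]$ lies in $\cC$ up
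to terms of range at most $b+1$. We claim that $k\le1$.

Suppose $k\ge2$ and put $L=k+b-1$. By (\ref{J}), the bilinearity of $J$ and
Lemma \ref{key},
$$[X,C]+cZ_{kb}=C'+(\mbox{range at most }L),\qquad c\ne0,\quad C'\in\cC .$$
If $C'$ has order $n>L$, then $\Delta_n[X,C]$ is a nonzero multiple of $W_0$ on
the ring of length $n$. Otherwise $\Delta_L[X,C]=cbW_1+c'W_0$ for some $c'$,
which is also nonzero. Both cases contradict Lemma \ref{obs}, and the claim
follows.

If $k=0$, then $[X,C]$ and $[M,C]$ differ by terms of range at most $b+1$. The
argument with $\Delta_n$ then shows that the element of $\cC$ obtained has order
at most $b$. Taking $C=i^{b-1}Q_b$, and subtracting a multiple of $\ad B+\p_v$
to make the weight one-site, proves (a).

For (b), let $\mathfrak g$ be the Lie algebra of one-site conserved operators,
and $\Gamma$ the corresponding compact connected group of on-site unitaries. By
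completeness $\Gamma$ acts on $\cC$. It fixes the part of range two in $H$, and
hence the part of greatest range in each $Q_b$. Its action on $\cC/\mathfrak g$
is therefore unipotent, and so trivial. Thus the $\Gamma$-average $Q_b^0$ of
$Q_b$ differs from $Q_b$ by an element of $\mathfrak g$. Commutators in
$\mathfrak g$ have zero average, so averaging $[Q_m,Q_b]=0$ gives
$[Q_m^0,Q_b^0]=0$. Hence $C=i^{b-1}Q_b^0$ is Hermitian and central in $\cC$.

The weight of a master symmetry $M$ commutes with $H$, so it lies in $\cC$ and
$[M,C]$ is extensive. Moreover $[H,[M,C]]=[[H,M],C]=0$. So $[M,C]\in\cC$, and
the claim applies.
\end{proof}

\section{Models with a Nondegenerate Interaction}
Let $K=\sum_\alpha x_\alpha\ot y_\alpha$ be the component of $h$ in
$\sld\ot\sld$. The interaction is \emph{nondegenerate} if the map
$$\varphi(z)=\sum_\alpha\tr(x_\alpha z)\,y_\alpha$$
is invertible on $\sld$. We then take $\{x_\alpha\}$ and $\{y_\alpha\}$ to be
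bases. Examples are the $XYZ$ chain with $J_xJ_yJ_z\ne0$, the $su(d)$ permutation
chain, and all models near them.

\begin{theorem}
A unitary model with a nondegenerate interaction is complete and interacting.
Modulo conserved extensive operators, its master symmetries form a space of
dimension at most one. The dimension is one if and only if some regular solution
with the difference property has a local Hamiltonian $\tilde h$ with
$\sum_j\tilde h_j=H+S$, where $S$ is a one-site extensive operator commuting
with each $\tilde h_j$. The space is then spanned by $\sum_jj\tilde h_j$.
\end{theorem}

The proof occupies this section and uses the following fact.

\begin{lemma}\label{grow}
If $\mathcal U$ is a nonzero proper subspace of $\sld$, then
$\mathcal U'=[\sld,\mathcal U]$ has larger dimension.
\end{lemma}
\begin{proof}
Let $e_\mu$ be an orthonormal Hermitian basis of $\sld$, so that
$\sum_\mu(\ad e_\mu)^2=c1$ with $c>0$. Let $P_{\mathcal U}$ be the orthogonal
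projector on $\mathcal U$. The operator
$Y=c^{-1}\sum_\mu\ad e_\mu\,P_{\mathcal U}\,\ad e_\mu$ satisfies $0\le Y\le1$,
has trace $\dim\mathcal U$, and has image $\mathcal U'$. So
$\dim\mathcal U'\ge\dim\mathcal U$. Equality forces $1-Y$ to vanish on
$\mathcal U'$, which gives $[\sld,\mathcal U']\subset\mathcal U$. Then
$\mathcal U$ is invariant under all $[\ad e_\mu,\ad e_\nu]$, so it is an ideal.
This is impossible.
\end{proof}

\subsection{Completeness}
We use the leading-term method of Shiraishi \cite{shiraishi}, in the form given
by Hokkyo \cite{hokkyo1}. For the $XYZ$ chain completeness was shown in
\cite{nozawa}.

The leading term of an extensive operator of range $r\ge2$ is an element $Y$ of
$\sld\ot(\End V)^{\ot(r-2)}\ot\sld$. The part of range $r+1$ in its commutator
with $H$ is $DY=\ell Y+\rho Y$. Here $\ell(z)=[K,1\ot z]$ acts on the first
factor and $\rho(z)=[K,z\ot1]$ on the last. Both maps are injective on $\sld$.

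Suppose $DY=0$. For $r=2$ write
$Y=\sum_\alpha\chi(x_\alpha)\ot y_\alpha=\sum_\alpha x_\alpha\ot\psi(y_\alpha)$.
The equation becomes $(\ad y)\chi=\ad\psi(y)$ for all $y$. The right side is
skew for the trace form, so $(\ad y)\chi=\chi^t\ad y$. Thus $\ad\sld$ maps an
eigenspace of $\chi$ into an eigenspace of $\chi^t$ of the same dimension. By
Lemma \ref{grow}, $\chi$ is scalar and $Y\propto K$.

For $r\ge3$, a left inverse of $\ell$ applied to $DY=0$ gives $Y=\rho Y'$. Then
$\rho DY'=0$, so $DY'=0$. By induction $Y$ is proportional to $\rho^{r-2}K$, the
nonzero leading term of $Q_{r-1}$. Subtracting multiples of the $Q_b$ reduces any
conserved extensive operator to one site.

\subsection{Independence of $W_0$ and $W_1$}
Expand the first output of $\Phi$ and $\Psi$ in an orthonormal Hermitian basis
$e_\mu$ of $\End V$. This gives matrices $\Phi^\mu,\Psi^\mu$ acting on $\sld$,
with $\Phi^\mu z=\varphi([z,e_\mu])$. By Lemma \ref{grow}, the products of $d^2$
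matrices $\Phi^\mu$ carry any nonzero vector to a spanning set. The positive map
$\mathbb E(g)=\sum_\mu\Phi^{\mu\dagger}g\Phi^\mu$ is therefore primitive. By the
Perron-Frobenius theorem for such maps \cite{evans}, after a rescaling and a
similarity we have $\mathbb E(1)=1$ and $\mathbb E^n(g)\to\tr(\varrho g)1$
exponentially fast, with $\varrho>0$.

We now fix the gauge as for tangent vectors to matrix product states
\cite{haegeman}. The map $(g,c)\mapsto\mathbb E(g)-g+c$ is onto, so we can write
$$\Psi^\mu=[g,\Phi^\mu]+c\Phi^\mu+\Theta^\mu,\qquad
\sum_\mu\Phi^{\mu\dagger}\Theta^\mu=0 .$$
Then $W_1=cLW_0+W_\Theta$, where $W_\Theta$ is formed with $\Theta$ in place of
$\Psi$. Hilbert-Schmidt products of these operators are traces of products of
$L$ transfer maps. The mixed maps built from $\Phi$ and $\Theta$ annihilate $1$,
so every term containing one of them is exponentially small. Hence
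$$\|W_0\|^2\to1,\qquad (W_0,W_\Theta)\to0,\qquad
\|W_\Theta\|^2=L\sum_\mu\tr(\varrho\,\Theta^{\mu\dagger}\Theta^\mu)+o(1).$$
It remains to show that $\Theta\ne0$.

Suppose $\Theta=0$. Modulo $\End V\ot1$ we then have, for all $z\in\End V$,
\begin{equation}\label{triv}
[K,[K,z\ot1]]=[K,\tilde g(z)\ot1]+[K',z\ot1]
\end{equation}
for some linear map $\tilde g$ and two-site matrix $K'$. The contributions of
$h'$ and of the one-site terms of $h$ have the form of the right side and have
been absorbed in it.

Take a unit vector $\xi\in V$ and put $p=\xi\xi^\dagger$. Let $w$ be the
traceless matrix with $\sum_\alpha\tr(wy_\alpha)x_\alpha=p-1/d$. It is Hermitian
and nonzero. Multiplying (\ref{triv}) by $1\ot w$ and tracing the second factor
gives
$$-2\sum_{\alpha,\beta}\tr(wy_\alpha y_\beta)\,x_\alpha zx_\beta
=[p,\tilde g(z)]+m_1z+zm_2$$
for some matrices $m_1,m_2$. Let $a$ be traceless with $a\xi=0$. Consider the
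linear functional that sends the map $z\mapsto eze'$ to
$\tr(ae)\tr(a^\dagger e')$. It annihilates the right side, because $ap=0$,
$pa^\dagger=0$ and $\tr a=0$. Since $\varphi(a^\dagger)=\varphi(a)^\dagger$, we
obtain
\begin{equation}\label{iso}
\tr(y^\dagger wy)=0\quad\mbox{for all }y\in
\mathcal Y_\xi=\varphi\{a\in\sld:\ a\xi=0\}.
\end{equation}

Let $d=2$ and $0\ne y\in\mathcal Y_\xi$. The matrices $y,y^\dagger$ are
independent, and $\tr(wy)=\tr(wy^\dagger)=0$. So $w$ is a nonzero multiple of
$[y,y^\dagger]$, and $\tr(y^\dagger wy)=\frac12\tr(w[y,y^\dagger])\neq0$. This
contradicts (\ref{iso}).

Let $d\ge3$, and let $E_\pm$ be the positive and negative spectral subspaces of
$w$. Both are nonzero. The form in (\ref{iso}) is definite on
$\mathrm{Hom}(V,E_\pm)$, so these spaces inject into $\End V/\mathcal Y_\xi$,
which has dimension $d+1$. Hence $\dim E_\pm=1$.

As $\xi$ varies, $E_\pm$ form line bundles over $\C P^{d-1}$. The spaces
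$\End V/\mathcal Y_\xi\cong\C\oplus\mathrm{Hom}(\C\xi,V)$ form the bundle
$\mathcal O\oplus\mathcal O(1)^{\oplus d}$. It contains $E_+^{\oplus d}$ with a
line bundle as quotient. Put $t=c_1(\mathcal O(1))$, let $c_1(E_+)=nt$, and let
the quotient have class $n't$. The Chern characters in degrees one and two give
$$dn+n'=d,\qquad dn^2+n'^2=d .$$
The only integer solution has $n=1$. The same holds for $E_-$. Since
$E_+\oplus E_-\oplus\ker w$ is trivial, the bundle $\ker w$ has total Chern class
$(1+t)^{-2}$. Its class $c_{d-1}=\pm d\,t^{d-1}$ is nonzero, although its rank is
$d-2$. This contradiction shows that the model is interacting.

\subsection{The Difference Property}
The adjoint of a master symmetry is again one, so let $M$ be a Hermitian master
symmetry. By Theorem 2(b), $M=fB+\sum_jjs_j+X$, where $S=\sum_js_j$ is a one-site
conserved operator. Then $[X,H]$ lies in $\cC$ up to terms of range at most two.

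Subtract conserved operators from $X$ to make its range $r$ minimal. If $r\ge2$,
its leading term $Y$ has $DY\ne0$, so $DY=c\rho^{r-1}K$ with $c\ne0$. Let $X'$
have density $\rho^{L-r}Y$, with $L$ large. Then $[H,X']=cQ_L$ up to terms of
range at most $L$, contradicting Lemma \ref{obs}. So we may take $X=\sum_jx_j$
with $x$ a Hermitian one-site matrix.

Suppose $f=0$. The two-site part of $[M,H]$ is $[x\ot1+1\ot(x+s),K]$. It is a
multiple of $K$ by completeness and is orthogonal to $K$, so it vanishes. Also
$[s\ot1+1\ot s,K]=0$. Together these give
$$\varphi\circ\ad(x+ns)=\ad(x+(n+1)s)\circ\varphi\qquad\mbox{for all integers }n.$$
Thus $\tr(\ad(x+ns))^2$ is independent of $n$, and $s$ is scalar. Now $M$ is
extensive and $[[M,H],H]=0$. On a large ring, where $H$ is Hermitian, this gives
$[M,H]=0$. The dimension in Theorem 3 is therefore at most one.

Suppose $f=1$. Then $M=\sum_jj\tilde h_j$ with
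$\tilde h=h+(s+x)\ot1-1\ot x$. Averaging over $\Gamma$, we may take $\tilde h$
and $S$ invariant. Then $[M,S]=0$, and
$$\sum_j[\tilde h_{j+1},\tilde h_j]=[M,H+S]=[M,H]$$
commutes with $H+S$. This is the Reshetikhin condition for $\tilde h$. Sanatani,
Shiraishi and Ishii \cite[Theorem 1]{ssi} proved that a Hermitian two-site
density satisfying it is the local Hamiltonian of a regular solution with the
difference property.

Conversely, given $\tilde h$ as in Theorem 3, put $M=\sum_jj\tilde h_j$. By
(\ref{boost}), $[M,H+S]$ commutes with $H+S$. It commutes with $S$ and equals
$[M,H]$, so $M$ is a master symmetry. This completes the proof of Theorem 3.

\section{The Hubbard and XYh Models}
Both models have degenerate interactions, and they lie on opposite sides of the
hypothesis of Theorem 2.

\subsection{The Hubbard Model}
After a Jordan-Wigner transformation, the Hubbard Hamiltonian has density
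$h=K+\frac12(\nu\ot1+1\ot\nu)$, where
$$K=\si^+\ot\si^-+\si^-\ot\si^++\tau^+\ot\tau^-+\tau^-\ot\tau^+,\qquad
\nu=\tfrac U4\si^z\tau^z,$$
and $\si,\tau$ are commuting sets of Pauli matrices. It comes from Shastry's
$R$ matrix \cite{shastry,shiroishi}. At $v=0$ this is a product of two six-vertex
matrices with weights $(\cos u,\sin u,1)$, multiplied on each side by
$\exp(\frac12\eta\si^z\tau^z)$ in the auxiliary space, with
$\sinh2\eta=\frac U4\sin2u$. For real $U$ the model is unitary.

Fukai \cite{fukai} proved that for $U\ne0$ the fermionic chain has exactly one
local conserved operator of each range $r\ge2$, modulo those of smaller range.
The translation invariant one-site conserved operators are the particle number
and the total spin.

\begin{theorem}
For real $U\ne0$, every master symmetry of the Hubbard chain, of any finite range
and even in the fermions, is a conserved extensive operator.
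\end{theorem}
\begin{proof}
Let $M$ be a Hermitian master symmetry. It is enough to show that its weight $A$
vanishes. Call an operator \emph{neutral} if it commutes with both particle
numbers. By Fukai's theorem $A$ is rotation invariant up to a component of the
total spin, so after a spin rotation it is neutral. Averaging over the two
particle number symmetries makes $M$ neutral and preserves $A$. Neutral local
operators are the same in the fermion and spin descriptions.

Conjugation by $\prod_j\exp(\frac i2\theta j(\si^z_j+\tau^z_j))$ preserves
neutral extensive operators, neutral operators of boost type, and ranges. It
replaces $\cR$ by a twisted matrix whose $Q_b$ still commute. In $K$ it
multiplies $\si^+\ot\si^-$ and $\tau^+\ot\tau^-$ by $\zeta=e^{-i\theta}$, and
their adjoints by $\zeta^{-1}$. We choose $\zeta$ not a root of unity and show
that the twisted model is interacting.

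Take expectation values in the product state with $\si^z=\tau^z=\epsilon=\pm1$.
Modulo $\End V\ot1$, the second output of $\Phi$ lies in the span of
$\si^\pm,\tau^\pm$, and
$$\Phi(\si^-)=\zeta\si^z\ot\si^-,\qquad\Phi(\si^+)=-\zeta^{-1}\si^z\ot\si^+,$$
with the same formulas for $\tau$. So $W_0$ has expectation value
\begin{equation}\label{hub0}
2\epsilon^L\big(\zeta^L+(-\zeta)^{-L}\big)\ne0\qquad(L\ge2).
\end{equation}
Thus $Q_b$ has range exactly $b+1$. By Fukai's theorem, the $Q_b$ and the two
particle numbers span the neutral conserved operators, and these commute.

The conserved operator of range three \cite{shastry} is
$\sum_j([K_{j+1},K_j]+[K_j,\nu_j-\nu_{j+1}])$. Comparing it with
$Q_2=\sum_j([h_{j+1},h_j]+h'_j)$ gives
\begin{equation}\label{hprime}
h'=\tfrac12[K,\nu\ot1-1\ot\nu]
\end{equation}
up to a multiple of $K$ and one-site terms. These change $W_1$ only by a multiple
of $W_0$.

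On the subspace $\tau^z=\epsilon$ the term $\nu$ acts as a field, with
$[\nu,\si^\pm]=\pm m\si^\pm$ and $m=U\epsilon/2$. There, modulo $\End V\ot1$,
both $\Phi'(\si^\pm)$ and $\Phi''(\si^\pm)$ equal $\pm m\Phi(\si^\pm)$. The same
holds with $\si$ and $\tau$ exchanged. So $W_1$ has expectation value
$$-LU\epsilon^{L+1}\big(\zeta^L-(-\zeta)^{-L}\big)\neq0 .$$
Its ratio to (\ref{hub0}) changes sign with $\epsilon$. Hence $W_0$ and $W_1$
are independent.

Each $[M,Q_b]$ is neutral and conserved, so the claim in the proof of Theorem 2
applies. Undoing the twist, we have
$$M=fB+\sum_jjs_j+X,\qquad s=\alpha\si^z+\beta\tau^z .$$
Since $[B,H]=Q_2-\sum_jh_j'$, equation (\ref{hprime}) shows that
\begin{equation}\label{last}
\sum_j\Big([s_{j+1},K_j]-\tfrac f2[K_j,\nu_j-\nu_{j+1}]\Big)+[X,H]
\end{equation}
lies in $\cC$. An order $n\ge2$ is excluded by Lemma \ref{obs} and (\ref{hub0})
on the twisted ring of length $n$. So (\ref{last}) is a combination of $H$ and
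one-site operators.

Evaluate it on a large untwisted ring, in the eigenstates with all
$\tau^z=\epsilon$ and a single $\si$ magnon. The term $[X,H]$ gives zero, and the
total must be even in the momentum. The sum reduces to
$(\alpha-fU\epsilon/4)\sum_j[\si^z_{j+1},K_j]$. This is a multiple of the magnon
current, which is odd in the momentum. Thus $\alpha=fU\epsilon/4$ for both signs
of $\epsilon$, and $f=\alpha=0$. Exchanging $\si$ and $\tau$ gives $\beta=0$.
\end{proof}

The derivative term introduced in \cite{links} is therefore indispensable among
operators of boost type.

\subsection{The XYh Model}
The local Hamiltonians found for this model in \cite{tl} are bilinear in
Jordan-Wigner fermions, and the recursion preserves this property. So $Q_b$ is a
sum of terms $\si^z$ and strings
$\si^\alpha\ot\si^z\ot\cdots\ot\si^z\ot\si^\beta$ with
$\alpha,\beta\in\{x,y\}$. Under $\Delta_L$, a string on $L+1$ sites gives a
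multiple of $\prod_j\si_j^z$, and a string on $L+2$ sites gives zero. Hence
$W_0$ and $W_1$ are both multiples of $\prod_j\si^z_j$, and the model is not
interacting.

The conclusion of Theorem 2 does fail for such models. For $J_x=J_y$ and zero
field, with the six-vertex $R$ matrix, the $Q_b$ span the hopping operators whose
dispersion is a trigonometric polynomial $q(p)$ with $q(\pi-p)=-q(p)$. A boost
whose weight has dispersion $a(p)$ in this class acts as a multiple of
$q\mapsto a\,dq/dp$, which preserves the class. There are thus ladder operators
with weights of every order, in agreement with \cite{barouch,araki}. The
hypothesis that the model is interacting cannot be dropped.

\end{document}
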